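\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{example}[dfn]{Example}
\newtheorem{rem}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\LL{{\mathcal L}}
\newcommand\UU{{\mathcal U}}
\newcommand\mm{{\mathfrak m}}
\newcommand\gl{{\mathfrak{gl}}}
\newcommand\oM{\overline{M}}
\newcommand\te{\tilde e}
\newcommand\eps{\varepsilon}
\newcommand\GL{GL_n(\Z)}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[A short proof of the classification of simple $W_n$-modules]
{A short proof of the classification of simple $W_n$-modules with finite-dimensional weight spaces}
\author{Claude}
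\date{Autonomous unpublished manuscript}

\begin{abstract}
Billig and Futorny proved that a simple module with finite-dimensional weight spaces over the Lie algebra $W_n$ of vector fields on a torus is a quotient of a module of tensor fields or is of highest weight type. We give a shorter proof. In the central case, that of bounded weight multiplicities, we show that a vector field with a delta function as its coefficient acts by an operator of finite rank. This takes only linear algebra and elementary facts about $\mathfrak{sl}_2$. It uses neither the Billig--Futorny identity nor any earlier classification of bounded modules, even in rank one.
\end{abstract}

\maketitle

\section{Introduction}

The simple Virasoro modules with finite-dimensional weight spaces were determined by Mathieu \cite{Mat}; those with bounded weight multiplicities were also treated by Martin and Piard \cite{MP}. For the Lie algebra $W_n$ of vector fields on an $n$-dimensional torus, two families of simple modules emerged: those coming from tensor fields \cite{Rao1}, and those of highest weight type \cite{BB}, \cite{BZ}. Eswara Rao \cite{Rao2} conjectured that there are no others. Mazorchuk and Zhao \cite{MZ} reduced the conjecture to a question about \emph{cuspidal} modules, that is, modules with bounded weight multiplicities. Billig and Futorny \cite{BF} answered this question.

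The proof in \cite{BF} starts from Su's classification \cite{Su} of simple cuspidal modules over higher rank Virasoro algebras, which extends the rank one result. On these modules certain quadratic elements, the differentiators, vanish. An identity of degree four in the enveloping algebra extends the vanishing to all cuspidal modules, and this shows that the so-called $A$-cover of a cuspidal $W_n$-module is cuspidal. Two more classification theorems finish the proof: that of Eswara Rao \cite{Rao2} for modules with a compatible action of functions, and that of Guo, Liu and Zhao \cite{GLZ} for extended Witt algebras.

Parts of this argument have since been simplified. Xue and L\"u \cite{XL} handle modules with an action of functions through a tensor product decomposition (see also \cite{LZZ}), and Chen, Dai and Su \cite{CDS} give a streamlined proof of the identity. As far as we know, the overall scheme has not changed.

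In this paper we classify simple cuspidal modules without the identity and without the classification theorems used in that scheme. Let $M$ be cuspidal, let $\oM$ be the product of its weight spaces, and put $d_a=t_a\frac{\partial}{\partial t_a}$. The series
$$D_a=\sum_{r\in\Z^n}t^rd_a$$
is a vector field whose coefficient is the delta function at $(1,\dots,1)$, and it maps $M$ to $\oM$. We prove that this map has finite rank. Consider the fields $\te_k=(t_i-1)^{k+1}\frac{\partial}{\partial t_i}$. The operator $D_a$ commutes with $\te_1$ and $\te_2$, but shifts $\te_0$ by a constant $\kappa\ne0$. So if a relation $P(\te_0,\te_1,\te_2)=0$ holds in $M$, then
$$D_a\,P(\te_0+\kappa,\te_1,\te_2)=0 .$$
A linear dependence in a finite-dimensional algebra provides such a relation for each $i$, with the property that the images of the shifted operators together have finite codimension in $M$. The images of the $D_a$ therefore span a finite-dimensional module over the vector fields vanishing at $(1,\dots,1)$. Its simple submodules give modules of tensor fields that map to $M$. The same argument covers the extended Witt algebra needed for modules of highest weight type.

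Apart from textbook facts we quote two results, and both play the same role in \cite{BF}. One is the reduction of Mazorchuk and Zhao (Theorem \ref{MZthm}). The other is Eswara Rao's description of the simple quotients of modules of tensor fields (Theorem \ref{Raothm}). The proof of the former relies on \cite{Mat} and \cite{LZ}, so those papers still stand behind the reduction to cuspidal modules. Our treatment of cuspidal modules is independent of them.

Several ideas come from earlier work. The operators $D_a$ are a generating-function form of the $A$-cover (see Remark \ref{cover}), and the reduction of weights to a finite box in Lemma \ref{box} is modelled on \cite{BF}. Studying bounded $W_1$-modules through $\mathfrak{sl}_2$ goes back to \cite{KS} and \cite{MP}. Centralizers like the algebra $H$ of Section 3 occur in \cite{LiZ}, and Lemma \ref{far}(1) rests on a standard counting argument for bounded modules (cf.\ \cite{Mat2}). Lemma \ref{stab} is essentially known from \cite{Rao2}, \cite{Jet}, \cite{XL}; we prove it using a bracket identity of the kind found in \cite{Jor}. The ingredient that we believe to be new is Theorem \ref{rel} together with its use in Theorem \ref{rank}.

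Here is the theorem of Billig and Futorny. The modules in it are defined in Section 5.

\begin{thm}[cf.\ Theorem \ref{main}]\label{intro}
Let $M$ be a simple weight $W_n$-module whose weight spaces are finite-dimensional. Then $M$ is isomorphic to a module from the following list:
\begin{itemize}
\item $T(U,\beta)$, where $\beta\in\C^n$ and $U$ is a simple finite-dimensional $\gl_n$-module that is not an exterior power of $\C^n$;
\item $d\Omega^k(\beta)\subset\Omega^{k+1}(\beta)$, where $0\le k<n$ and $\beta\in\C^n$;
\item $L(U,\beta,\gamma)^g$, where $U$ is a simple finite-dimensional $\gl_{n-1}$-module, $\beta\in\C^{n-1}$, $\gamma\in\C$ and $g\in\GL$.
\end{itemize}
\end{thm}

Section 2 fixes notation and describes the simple finite-dimensional modules over the vector fields vanishing at a point. The relation $P$ is constructed in Section 3, and the rank of $D_a$ is shown to be finite in Section 4. The classification is deduced in Section 5.

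\section{Vector fields on a torus and cuspidal modules}

The Lie algebra $W_n$ of derivations of $\C[t_1^{\pm1},\dots,t_n^{\pm1}]$ has the basis $t^rd_a$, where $r\in\Z^n$ and $1\le a\le n$, with
\begin{equation}\label{bracket}
[t^sd_b,t^rd_a]=r_b\,t^{r+s}d_a-s_a\,t^{r+s}d_b .
\end{equation}
We treat $W_n$ and one of its subalgebras at the same time. Let $m=n$ or $m=n-1$, and put
$$A=\C[t_1^{\pm1},\dots,t_m^{\pm1}],\qquad \LL=\bigoplus_{a=1}^nAd_a\subset W_n .$$
The indices $a,b$ run from $1$ to $n$, and $i,p$ run from $1$ to $m$. We view $\Z^m$, with its standard basis $\eps_i$, as the set of vectors $r\in\Z^n$ with $r_a=0$ for $a>m$. Enveloping algebras are denoted by $\UU(\cdot)$.

\begin{dfn}
For an $\LL$-module $M$ and $\lambda\in\C^n$, let $M_\lambda$ be the subspace on which each $d_a$ acts as $\lambda_a$. We call $M$ a \emph{weight module} if it is the sum of the $M_\lambda$. We call it \emph{cuspidal} if moreover the numbers $\dim M_\lambda$ are bounded and all weights lie in one coset $\beta+\Z^m$.
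\end{dfn}

The condition on the coset is automatic for simple weight modules.

Put $x_i=t_i-1$, and let $\mm\subset A$ be the maximal ideal generated by the $x_i$. Then $\mm\LL$ is a Lie subalgebra of $\LL$. Write $\partial_i=t_i^{-1}d_i=\frac{\partial}{\partial t_i}$, and put $\partial_a=d_a$ if $a>m$.

\begin{lem}\label{stab}
Let $U$ be a simple finite-dimensional $\mm\LL$-module. Then the operators $E_{pi}=x_p\partial_i$ make $U$ a simple $\gl_m$-module. For $r\in\Z^m$, the field $(t^r-1)d_a$ acts on $U$ as $\sum_pr_pE_{pa}$, where $E_{pa}=0$ if $a>m$.
\end{lem}

\begin{proof}
Let $h=\sum_ix_i\partial_i$. A monomial field $x^\alpha\partial_a\in\mm\LL$ is an eigenvector of $\ad h$, with eigenvalue $|\alpha|-1$ if $a\le m$ and $|\alpha|$ if $a>m$. Since $\ad h$ has finitely many eigenvalues on $\End U$, there is an $N$ such that, for every $i$, both $X=x_i^N\partial_i$ and $x_iX$ act as zero. For $Y=f\partial_a$ with $f\in\mm$ we have
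$$[X,x_iY]-[x_iX,Y]=X(x_i)Y+Y(x_i)X=(1+\delta_{ia})\,x_i^NY .$$
So $x_i^N\mm\LL$ acts as zero for every $i$, and hence so does $\mm^{mN+1}\LL$.

It follows that the image of $\mm\LL$ in $\End U$ is spanned by the monomial fields. Those with positive eigenvalue span an ideal of the image. This ideal kills any eigenvector of $h$ in $U$ whose eigenvalue has maximal real part, so it kills the simple module $U$. Thus $\mm^2\LL$ acts as zero, and so does $\mm d_a$ for $a>m$. The remaining monomial fields $x_p\partial_i$ satisfy the relations of the matrix units of $\gl_m$. Finally, $(t^r-1)d_a\equiv\sum_pr_px_p\partial_a$ modulo $\mm^2\LL$.
\end{proof}

\section{Relations in cuspidal modules}

In this section $M\ne0$ is a cuspidal $\LL$-module with weights in $\beta+\Z^m$. For each $i$ we consider the fields
$$e_k=t_i^kd_i,\qquad [e_k,e_l]=(l-k)e_{k+l},\qquad e_{-1}=\partial_i,$$
and we usually omit $i$ from the notation. The phrase ``for $|\lambda_i|\gg0$'' always refers to a bound that does not depend on the other coordinates of $\lambda$.

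Define elements $c_1,c_2\in\UU(\LL)$ of weight zero by
\begin{equation}\label{c12}
\begin{aligned}
e_{-1}e_1&=e_0(e_0+1)+c_1,\\
e_{-1}^2e_2&=e_0(e_0+1)(e_0+2)+3e_0c_1+c_2 .
\end{aligned}
\end{equation}
They commute with $e_{-1}$, because
$$[e_{-1},e_k]=(k+1)e_{k-1},\qquad [e_{-1},f(e_0)]=e_{-1}\bigl(f(e_0)-f(e_0-1)\bigr)$$
for every polynomial $f$. Hence they commute with all of $\partial_1,\dots,\partial_m$. Note that $c_1$ is a Casimir element of $\mathfrak s_i=\langle e_{-1},e_0,e_1\rangle\cong\mathfrak{sl}_2$.

\begin{lem}\label{far}
For each $i$ the following statements hold.

(1) The map $\partial_i:M_\lambda\to M_{\lambda-\eps_i}$ is bijective for $|\lambda_i|\gg0$.

(2) The unital subalgebra $H\subset\End M$ generated by $c_1$ and $c_2$ is finite-dimensional.
\end{lem}

\begin{proof}
(1) The subalgebras $\mathfrak s_1,\dots,\mathfrak s_m$ commute with each other. So $M$ is the direct sum of the joint generalized eigenspaces of their Casimir elements, and each summand is stable under every $\mathfrak s_i$. We bound the number of non-zero summands.

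Take finitely many of them, and a non-zero weight vector in each. Let $k$ be an integer larger than all the numbers $|\lambda_i-\beta_i|$, where $\lambda$ runs over the weights of these vectors. For such a vector $v$, either no power of $e_1$ kills $v$, or no power of $e_{-1}$ kills $v$, or $\UU(\mathfrak s_i)v$ is finite-dimensional. So $\UU(\mathfrak s_i)v$ has a weight whose $i$-th coordinate is $\beta_i+k$, $\beta_i-k$, $0$ or $\frac12$, the other coordinates being those of $v$. Applying this for $i=1,\dots,m$ in turn, we see that each chosen summand meets one of $4^m$ fixed weight spaces. The number of summands is therefore at most $4^m\max_\lambda\dim M_\lambda$.

Thus $c_1$ has finitely many eigenvalues on $M$. Both $e_1e_{-1}$ on $M_\lambda$ and $e_{-1}e_1$ on $M_{\lambda-\eps_i}$ act as $\lambda_i(\lambda_i-1)+c_1$, which is invertible for $|\lambda_i|\gg0$.

(2) The algebra $H$ preserves weight spaces and commutes with $\partial_1,\dots,\partial_m$. By (1), every weight space is isomorphic as an $H$-module to one of finitely many weight spaces. So $H$ acts faithfully on a finite-dimensional space.
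\end{proof}

By Lemma \ref{far}(1), for any fixed integer $K$ the bijection $e_{-1}^{-K}:M_\lambda\to M_{\lambda+K\eps_i}$ is defined for $|\lambda_i|\gg0$. Let $\xi$ be a central variable.

\begin{dfn}
Let $u\in\UU(\C[t_i]\partial_i)$ have weight $K\eps_i$. A polynomial $f\in H[\xi]$ is a \emph{symbol} of $u$ if
$$u=e_{-1}^{-K}f(\lambda_i)\quad\text{on }M_\lambda\quad\text{for }|\lambda_i|\gg0 .$$
We call $u$ \emph{elliptic} if it has a symbol whose leading coefficient is a non-zero scalar.
\end{dfn}

We shall not need symbols to be unique. Since $H$ is finite-dimensional, an elliptic element of weight $K\eps_i$ maps $M_\lambda$ bijectively onto $M_{\lambda+K\eps_i}$ for $|\lambda_i|\gg0$.

By \eqref{c12}, the elements $e_{-1},e_0,e_1,e_2$ have the symbols
$$1,\qquad \xi,\qquad \xi(\xi+1)+c_1,\qquad \xi(\xi+1)(\xi+2)+3\xi c_1+c_2 .$$
If $u,u'$ have symbols $f,f'$, and $u'$ has weight $K'\eps_i$, then
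\begin{equation}\label{prod}
uu'\quad\text{has the symbol}\quad f(\xi+K')f'(\xi),
\end{equation}
because $H$ commutes with $e_{-1}$. All symbols below are computed by this rule. In particular, the symbols of $e_2(e_0+1)$ and of $e_1^2$ both equal $\xi(\xi+1)^2(\xi+2)$ up to terms of degree at most $2$. Hence
\begin{equation}\label{z}
z=e_2(e_0+1)-e_1^2\quad\text{has a symbol of degree at most }2 .
\end{equation}
Replacing $e_0$ by $e_0+\kappa$ turns $z$ into $z+\kappa e_2$, whose symbol has leading term $\kappa\xi^3$ if $\kappa\neq0$. This jump in degree is what proves the following theorem.

\begin{thm}\label{rel}
For each $i$ there is a polynomial $P$ in three non-commuting variables such that $P(e_0,e_1,e_2)$ annihilates $M$, while $P(e_0+\kappa,e_1,e_2)$ is elliptic for every $\kappa\in\C\setminus\{0\}$.
\end{thm}

\begin{proof}
We work in the finite-dimensional $\C(\xi)$-algebra $H\otimes\C(\xi)$. The degree of an element is its order of growth as $\xi\to\infty$. Let $S_j$ and $Z_j$ be the symbols of $e_2^j$ and $z^j$. Since $S_j$ is monic of degree $3j$, it has an inverse of degree $-3j$. By \eqref{z}, the elements
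$$y_j=S_j^{-1}Z_j\qquad(j\ge0)$$
satisfy $\deg y_j\le-j$.

Choose finitely many of the $y_j$ that form a basis of the $\C(\xi)$-span of all of them. The coordinate functions for this basis are $\C(\xi)$-linear, so they raise degrees by at most a constant. Hence for large $N$ the element $y_N$ is a combination of earlier $y_j$ with coefficients of negative degree. Clearing denominators, we obtain $g_0,\dots,g_N\in\C[\xi]$ with
\begin{equation}\label{dep}
\sum_{j=0}^Ng_jy_j=0,\qquad g_N\ne0,\qquad \deg g_j<\deg g_N\ \text{ for }j<N .
\end{equation}
Define $P$ by the expression
$$P(e_0,e_1,e_2)=\sum_{j=0}^Ne_2^{N-j}z^jg_j(e_0),$$
with $z$ written out as in \eqref{z}. By \eqref{prod} we have $S_N(\xi)=S_{N-j}(\xi+2j)S_j(\xi)$, so $e_2^{N-j}z^j$ has the symbol $S_Ny_j$. Thus $P(e_0,e_1,e_2)$ has the symbol $S_N\sum_jg_jy_j=0$, and it kills $M_\lambda$ for $|\lambda_i|\gg0$. Only finitely many values of $\lambda_i\in\beta_i+\Z$ are left. Multiply all the $g_j$ by one non-zero polynomial vanishing at these values. Then \eqref{dep} still holds, and $P(e_0,e_1,e_2)M=0$.

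Now let $\kappa\ne0$. We have
$$P(e_0+\kappa,e_1,e_2)=\sum_{j=0}^Ne_2^{N-j}(z+\kappa e_2)^jg_j(e_0+\kappa).$$
The symbol of $e_2^{N-j}(z+\kappa e_2)^j$ has leading term $\kappa^j\xi^{3N}$. By \eqref{dep}, the summand with $j=N$ has a symbol of larger degree than all the others, and its leading coefficient is a non-zero scalar.
\end{proof}

\begin{example}
On the $W_1$-module given by $e_kv_s=(s+\alpha k)v_{s+k}$ we have $zv_s=\alpha(1-\alpha)v_{s+2}$. Here one can take $P=z(e_0+2\alpha)-\alpha(1-\alpha)e_2$.
\end{example}

We next move from the point $t_i=0$ to the point $t_i=1$. The derivation $\ad e_{-1}$ is locally nilpotent on $\UU(\C[t_i]\partial_i)$, so
\begin{equation}\label{tau}
\tau_i=\sum_{j\ge0}\frac{(-1)^j}{j!}(\ad e_{-1})^j
\end{equation}
is an automorphism of this algebra. By Taylor's formula it sends $e_k$ to
$$\te_k=x_i^{k+1}\partial_i\qquad(k\ge-1).$$
It is clear from \eqref{tau} that if $u$ annihilates $M$, then so does $\tau_i(u)$.

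\begin{lem}\label{box}
For each $i$ let $Q_i\in\UU(\C[t_i]\partial_i)$ be elliptic. Then $M'=\sum_i\tau_i(Q_i)M$ has finite codimension in $M$.
\end{lem}

\begin{proof}
Fix $i$. Let $Q_i$ have weight $K\eps_i$ and a symbol of degree $q$ with scalar leading coefficient. By \eqref{prod}, $\ad e_{-1}$ acts on symbols by $f(\xi)\mapsto f(\xi)-f(\xi-1)$. So $(\ad e_{-1})^jQ_i$ is elliptic for $j\le q$ and has symbol $0$ for $j>q$. It follows that for $|\lambda_i|\gg0$ we have a map
$$\tau_i(Q_i):\ M_\lambda\longrightarrow\bigoplus_{j=0}^qM_{\lambda+(K-j)\eps_i}$$
all of whose components are bijective. The components $j=0$ and $j=q$ give, for $|\nu_i|\gg0$,
$$M_\nu\subset M'+\sum_{j=1}^qM_{\nu-j\eps_i}\qquad\text{and}\qquad M_\nu\subset M'+\sum_{j=1}^qM_{\nu+j\eps_i}.$$
In one of these two inclusions all the weights on the right have their $i$-th coordinate closer to $\beta_i$ than $\nu_i$ is. By induction on $\sum_i|\nu_i-\beta_i|$, the space $M/M'$ is spanned by the images of finitely many weight spaces.
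\end{proof}

\section{Completed modules}

For a weight $\LL$-module $M$ put $\oM=\prod_\lambda M_\lambda$. This is an $\LL$-module containing $M$. Homogeneous elements of $\UU(\LL)$ act on it componentwise, so $M$ and $\oM$ have the same annihilator. The aim of this section is the following theorem.

\begin{thm}\label{findim}
If $M\ne0$ is a cuspidal $\LL$-module, then $\oM$ contains a non-zero finite-dimensional $\mm\LL$-submodule.
\end{thm}

\begin{dfn}
Define linear maps $D_a:M\to\oM$ by
$$D_av=\sum_{r\in\Z^m}(t^rd_a)v .$$
\end{dfn}

The sum makes sense because each weight space receives only finitely many terms. For $Y\in\LL$ we write $[Y,D_a]=YD_a-D_aY$, which is again a map from $M$ to $\oM$.

\begin{prp}\label{comm}
For $f\in\mm$,
$$[fd_b,D_a]=-(d_bf)(\mathbf 1)\,D_a-(d_af)(\mathbf 1)\,D_b,\qquad\text{where }\mathbf 1=(1,\dots,1).$$
\end{prp}

\begin{proof}
Sum \eqref{bracket} over $r\in\Z^m$ and shift the index of summation:
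$$[t^sd_b,D_a]=\sum_r(r_b-s_b)\,t^rd_a-s_aD_b .$$
Subtracting the case $s=0$ gives $[(t^s-1)d_b,D_a]=-s_bD_a-s_aD_b$. This is the assertion for $f=t^s-1$, and these functions span $\mm$.
\end{proof}

\begin{thm}\label{rank}
If $M\neq0$ is cuspidal, then every $D_a$ has finite rank.
\end{thm}

\begin{proof}
Fix $a$ and $i$, and put $\kappa=-1-\delta_{ai}$. Proposition \ref{comm} with $b=i$ and $f=t_i^{-1}x_i^{k+1}$ gives
$$\te_0D_a=D_a(\te_0+\kappa),\qquad \te_1D_a=D_a\te_1,\qquad \te_2D_a=D_a\te_2 .$$
Let $P$ be the polynomial of Theorem \ref{rel}. The element $P(\te_0,\te_1,\te_2)=\tau_i(P(e_0,e_1,e_2))$ annihilates $M$, and hence $\oM$. Therefore
$$0=P(\te_0,\te_1,\te_2)\,D_a=D_a\,P(\te_0+\kappa,\te_1,\te_2)=D_a\,\tau_i(Q_i),$$
where $Q_i=P(e_0+\kappa,e_1,e_2)$ is elliptic. This holds for every $i$, so $\ker D_a$ has finite codimension by Lemma \ref{box}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{findim}]
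The space $V=\sum_aD_aM$ is finite-dimensional by Theorem \ref{rank}, and it is stable under $\mm\LL$ by Proposition \ref{comm}. For a weight vector $v$, the components of $D_av$ are the vectors $(t^rd_a)v$. So $V\ne0$ unless $\LL M=0$. In that case any line in $M$ is a submodule.
\end{proof}

\begin{rem}\label{cover}
For $\LL=W_n$, the $A$-cover of \cite{BF} is spanned by the maps $f\mapsto(fY)v$ from $A$ to $M$, where $Y\in W_n$ and $v\in M$. Summing the values of such a map over all monomials $f$ identifies each weight space of the $A$-cover with $V$. So Theorem \ref{rank} also reproves that the $A$-cover is cuspidal.
\end{rem}

\section{Classification of simple modules}

We recall the two families of modules and the two results that we quote, and then prove the theorem.

\emph{Modules of tensor fields.} Let $U$ be a $\gl_m$-module and $\beta\in\C^n$. The $\LL$-module $T(U,\beta)$ is the space $\bigoplus_{s\in\beta+\Z^m}t^s\otimes U$ with the action
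\begin{equation}\label{tensor}
(t^rd_a)(t^s\otimes u)=t^{s+r}\otimes\Bigl(s_au+\sum_pr_pE_{pa}u\Bigr),
\end{equation}
where again $E_{pa}=0$ for $a>m$.

For $\LL=W_n$ put $\Omega^k(\beta)=T(\Lambda^k\C^n,\beta)$, $0\le k\le n$. The de Rham differential $d(t^s\otimes\omega)=t^s\otimes(s\wedge\omega)$ is a homomorphism of $W_n$-modules $\Omega^k(\beta)\to\Omega^{k+1}(\beta)$.

\begin{thm}[Eswara Rao \cite{Rao1}; see also \cite{GZ}]\label{Raothm}
Let $U$ be a simple finite-dimensional $\gl_n$-module and $\beta\in\C^n$. The $W_n$-module $T(U,\beta)$ has a unique simple quotient. This quotient is
\begin{itemize}
\item $T(U,\beta)$ itself, if $U$ is not an exterior power of $\C^n$;
\item $d\Omega^k(\beta)$, if $U=\Lambda^k\C^n$ with $0\le k<n$;
\item $\Omega^n(\beta)=d\Omega^{n-1}(\beta)$, if $U=\Lambda^n\C^n$ and $\beta\notin\Z^n$;
\item the trivial one-dimensional module, if $U=\Lambda^n\C^n$ and $\beta\in\Z^n$.
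\end{itemize}
\end{thm}

\emph{Modules of highest weight type.} Write $W_n=W_n^-\oplus W_n^0\oplus W_n^+$ according to the sign of the degree in $t_n$. Thus $W_n^0$ is the algebra $\LL$ with $m=n-1$. Given a simple weight $W_n^0$-module $X$, let $W_n^+$ act on it by zero and induce to $W_n$. The induced module has a unique simple quotient $L(X)$. The group $\GL$ acts on $W_n$ by monomial changes of variables. The twists $L(X)^g$ by elements $g\in\GL$ are the modules of \emph{highest weight type}.

\begin{thm}[Mazorchuk--Zhao {\cite[Theorem 1]{MZ}}]\label{MZthm}
A simple weight $W_n$-module with finite-dimensional weight spaces that is not cuspidal is isomorphic to $L(X)^g$, where $X$ is a simple cuspidal $W_n^0$-module and $g\in\GL$.
\end{thm}

Let $U$ be a simple finite-dimensional $\gl_{n-1}$-module, $\beta\in\C^{n-1}$ and $\gamma\in\C$. We write $T(U,\beta,\gamma)$ for the $W_n^0$-module $T(U,(\beta,\gamma))$, on which $t^rd_n$ acts as multiplication by $\gamma t^r$. This module has a unique simple quotient $X$. For $n=1$ it is one-dimensional. For $n>1$ and $\gamma=0$ the claim is Theorem \ref{Raothm} for $W_{n-1}$. For $\gamma\ne0$ a submodule is stable under multiplication by every $t^r$, hence by \eqref{tensor} under $\gl_{n-1}$, so $T(U,\beta,\gamma)$ is simple.

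We put $L(U,\beta,\gamma)=L(X)$. This is also the simple quotient of the module induced from $T(U,\beta,\gamma)$. Its weight spaces are finite-dimensional by \cite{BB}, \cite{BZ}, although we do not need this.

\begin{thm}\label{main}
Let $M$ be a simple weight $W_n$-module with finite-dimensional weight spaces.

(1) $M$ is cuspidal or of highest weight type.

(2) If $M$ is cuspidal, then it is trivial, or isomorphic to $d\Omega^k(\beta)$ with $0\le k<n$, or isomorphic to $T(U,\beta)$ with $U$ a simple finite-dimensional $\gl_n$-module that is not an exterior power of $\C^n$. Here $\beta\in\C^n$.

(3) If $M$ is of highest weight type, then $M\cong L(U,\beta,\gamma)^g$ for some simple finite-dimensional $\gl_{n-1}$-module $U$, $\beta\in\C^{n-1}$, $\gamma\in\C$ and $g\in\GL$.
\end{thm}

The trivial module is $L(X)$ with $X$ trivial, so it falls under (3). Hence this theorem implies Theorem \ref{intro}. Parts (2) and (3) both come from the next lemma.

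\begin{lem}\label{quot}
Every simple cuspidal $\LL$-module $M$ is a quotient of $T(U,\beta)$ for some simple finite-dimensional $\gl_m$-module $U$ and some $\beta\in\C^n$.
\end{lem}

\begin{proof}
Let the weights of $M$ lie in $\beta+\Z^m$. By Theorem \ref{findim}, $\oM$ contains a simple finite-dimensional $\mm\LL$-submodule $U_0$. For $u\in U_0$, Lemma \ref{stab} gives the equality
$$(t^rd_a)u=d_au+\sum_pr_pE_{pa}u$$
in $\oM$. Let $u_s$ denote the component of $u$ in $M_s$. Taking components of weight $s+r$, we get
$$(t^rd_a)u_s=\Bigl(s_au+\sum_pr_p(E_{pa}+\delta_{pa})u\Bigr)_{s+r}.$$
Let $U$ be the space $U_0$ with the matrix units of $\gl_m$ acting as $E_{pi}+\delta_{pi}$. This is again a simple $\gl_m$-module. Comparison with \eqref{tensor} shows that
$$T(U,\beta)\to M,\qquad t^s\otimes u\mapsto u_s,$$
is a homomorphism of $\LL$-modules. It is non-zero because $U_0\neq0$, and so it is surjective.
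\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from Theorem \ref{MZthm}.

\emph{Cuspidal modules.} Part (2) follows from Lemma \ref{quot} with $m=n$ and Theorem \ref{Raothm}.

\emph{Modules of highest weight type.} We first note that $M\cong L(X)^g$ for some simple cuspidal $W_n^0$-module $X$ and some $g\in\GL$. If $M$ is not cuspidal, this is Theorem \ref{MZthm}. If $M$ is cuspidal, then it is trivial, and we take $X$ trivial. Indeed, the weights of $M$ lie in a half-space, whereas each non-trivial module in (2) has every non-zero element of $\beta+\Z^n$ as a weight.

By Lemma \ref{quot} with $m=n-1$, the module $X$ is the simple quotient of some $T(U,\beta,\gamma)$. Hence $M\cong L(U,\beta,\gamma)^g$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} S.~Berman, Y.~Billig,
Irreducible representations for toroidal Lie algebras,
J. Algebra {\bf 221} (1999), 188--231.

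\bibitem{Jet} Y.~Billig,
Jet modules,
Canad. J. Math. {\bf 59} (2007), 712--729.

\bibitem{BF} Y.~Billig, V.~Futorny,
Classification of irreducible representations of Lie algebra of vector fields on a torus,
J. Reine Angew. Math. {\bf 720} (2016), 199--216.
Preprint version: Classification of simple $W_n$-modules with finite-dimensional weight spaces, arXiv:1304.5458.

\bibitem{BZ} Y.~Billig, K.~Zhao,
Weight modules over exp-polynomial Lie algebras,
J. Pure Appl. Algebra {\bf 191} (2004), 23--42.

\bibitem{CDS} H.~Chen, X.~Dai, Y.~Su,
Classification of simple Harish-Chandra modules over the loop mirror Heisenberg--Virasoro algebra,
arXiv:2608.30187.

\bibitem{Rao1} S.~Eswara Rao,
Irreducible representations of the Lie algebra of the diffeomorphisms of a $d$-dimensional torus,
J. Algebra {\bf 182} (1996), 401--421.

\bibitem{Rao2} S.~Eswara Rao,
Partial classification of modules for Lie algebra of diffeomorphisms of $d$-dimensional torus,
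J. Math. Phys. {\bf 45} (2004), 3322--3333.

\bibitem{GLZ} X.~Guo, G.~Liu, K.~Zhao,
Irreducible Harish-Chandra modules over extended Witt algebras,
Ark. Mat. {\bf 52} (2014), 99--112.

\bibitem{GZ} X.~Guo, K.~Zhao,
Irreducible weight modules over Witt algebras,
Proc. Amer. Math. Soc. {\bf 139} (2011), 2367--2373.

\bibitem{Jor} D.~A.~Jordan,
On the ideals of a Lie algebra of derivations,
J. London Math. Soc. (2) {\bf 33} (1986), 33--39.

\bibitem{KS} I.~Kaplansky, L.~J.~Santharoubane,
Harish-Chandra modules over the Virasoro algebra,
in: Infinite-dimensional groups with applications, Springer, 1985, 217--231.

\bibitem{LiZ} G.~Liu, Y.~Zhao,
A category equivalence on the Lie algebra of polynomial vector fields,
arXiv:2312.10871.

\bibitem{LZZ} G.~Liu, X.~Zheng, Y.~Zhao,
Classification of simple cuspidal modules over nongraded Witt Lie algebras,
arXiv:2607.28114.

\bibitem{LZ} R.~Lu, K.~Zhao,
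Classification of irreducible weight modules over higher rank Virasoro algebras,
Adv. Math. {\bf 206} (2006), 630--656.

\bibitem{MP} C.~Martin, A.~Piard,
Indecomposable modules over the Virasoro Lie algebra and a conjecture of V.~Kac,
Comm. Math. Phys. {\bf 137} (1991), 109--132.

\bibitem{Mat} O.~Mathieu,
Classification of Harish-Chandra modules over the Virasoro Lie algebra,
Invent. Math. {\bf 107} (1992), 225--234.

\bibitem{Mat2} O.~Mathieu,
Classification of irreducible weight modules,
Ann. Inst. Fourier {\bf 50} (2000), 537--592.

\bibitem{MZ} V.~Mazorchuk, K.~Zhao,
Supports of weight modules over Witt algebras,
Proc. Roy. Soc. Edinburgh Sect. A {\bf 141} (2011), 155--170.

\bibitem{Su} Y.~Su,
Simple modules over the high rank Virasoro algebras,
Comm. Algebra {\bf 29} (2001), 2067--2080.

\bibitem{XL} Y.~Xue, R.~L\"u,
Simple weight modules with finite-dimensional weight spaces over Witt superalgebras,
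J. Algebra {\bf 574} (2021), 92--116.

\end{thebibliography}
\end{document}
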